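# Short proofs that almost inner derivations are inner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burde, Dekimpe and Verbeke proved that all almost inner derivations are inner for graph Lie algebras, free nilpotent Lie algebras, two-generator free metabelian nilpotent Lie algebras, almost abelian Lie algebras and triangular Lie algebras, in some cases under restrictions on the field. We give short elementary proofs for all five families. For the two free families we also weaken the restrictions.

## 1. Results

Let $\mathfrak g$ be a Lie algebra over a field $K$. Following Gordon and Wilson [5], a derivation $D$ is *almost inner* if $Dx\in[x,\mathfrak g]$ for every $x\in\mathfrak g$. These derivations form a space $\operatorname{AID}(\mathfrak g)$ containing the space $\operatorname{Inn}(\mathfrak g)$ of inner derivations.

The main result of Burde, Dekimpe and Verbeke [3] is that the two spaces coincide for five families of Lie algebras. The following theorem contains that result, together with its extensions to free nilpotent and almost abelian algebras in the sequel [4].

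**Theorem A.** *Let $K$ be any field. Then $\operatorname{AID}(\mathfrak g)=\operatorname{Inn}(\mathfrak g)$ in each of the following cases.*

- **(a)** *$\mathfrak g$ is the 2-step nilpotent Lie algebra of a finite simple graph.*
- **(b)** *$\mathfrak g=\mathfrak f_{r,c}$ is free nilpotent of rank $r$ and class $c$, and either $r\ne2$ or $|K|\ge c-1$.*
- **(c)** *$\mathfrak g=\mathfrak m_{2,c}$ is free metabelian nilpotent of rank 2 and class $c$, and $|K|\ge c-1$.*
- **(d)** *$\mathfrak g$ has an abelian ideal of codimension one.*
- **(e)** *$\mathfrak g$ is the algebra $\mathfrak n_n(K)$ of strictly upper triangular matrices or the algebra $\mathfrak t_n(K)$ of upper triangular matrices.*

The condition $|K|\ge c-1$ holds automatically if $K$ is infinite or $c\le3$.

### Previous proofs and what is new

The best previous results and proofs known to me are in [3] and [4].

| Case | Previous result | Previous method | Method here |
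|---|---|---|---|
| (a) | Any field [3, Thm. 4.1] | Theory of fixed basis vectors [3, §3] | One test vector per vertex |
| (b) | $c\le3$, any field [3, Cor. 4.2, Thm. 5.2]; all $c$ in characteristic 0 [4, Thm. 2.2] | Hall bases; induction on $c$, a theorem of [6], and a second induction solving polynomial difference equations | An extremal word; in rank 2, also rescaling a generator |
| (c) | Infinite fields [3, Prop. 6.3] | Induction on $c$ and elimination in a linear system | Counting linear factors |
| (d) | Finite dimension, over $\mathbb C$ [3, Prop. 7.1] or any field [4, Thm. 3.1] | Jordan or rational canonical form, with case analysis | A map preserving every line is scalar |
| (e) | Any field [3, Props. 9.1, 9.2] | Induction through quotients, with three corrections per step; proof for $\mathfrak t_n$ omitted | One correction, repeated |

The largest simplification is in (b), which now needs no induction, no basis of the free Lie algebra and no outside result on equations. To my knowledge, (b) is new for $c\ge4$ in positive characteristic, and (c) is new for $c\geq 4$ over finite fields.

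Sections 2–5 prove Theorem A. They use no result of [3] or [4]. Apart from linear algebra, they quote only two textbook descriptions of free objects, stated in Section 3. Section 6 is a supplement: it shows that the bound in (c) is sharp and reproves the two general results of [3] on non-inner derivations. The low-dimensional tables of [3] are not treated.

Some ideas are retained from earlier work. The test vectors $x_i+x_j$ and $y+tx$, and the use of commuting generators in $\mathfrak n_n$, come from [3, 4]. For two letters and Lie elements, Lemma 1 is the result of Remeslennikov and Stöhr [6, §5] quoted in [4]. We prove it directly.

Throughout, $D$ is an almost inner derivation. We may subtract inner derivations from $D$, so we may assume that $D$ kills any one chosen element. Two derivations that agree on generators are equal.

## 2. Graphs: proof of (a)

The algebra has a basis consisting of the vertices $x_i$ and one central element $[x_i,x_j]=-[x_j,x_i]$ for each edge $i\sim j$. Non-adjacent vertices commute. Since $Dx_i\in[x_i,\mathfrak g]$, we can write
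$$Dx_i=\sum_{j\sim i}c_{ij}[x_i,x_j].$$

Fix $j$ and let $s$ be the sum of the neighbours of $x_j$. Write $Ds=[s,w]$, and let $\lambda_j$ be the coefficient of $x_j$ in $w$. Let $i\sim j$. Since $x_j$ does not occur in $s$, the coefficient of $[x_i,x_j]$ is $c_{ij}$ in $Ds$ and $\lambda_j$ in $[s,w]$. Thus $c_{ij}=\lambda_j$, and
$$Dx_i=\Big[x_i,\ \sum_j\lambda_jx_j\Big]\qquad\text{for all } i. \qquad\blacksquare$$

## 3. The free families: proofs of (b) and (c)

Both algebras are graded, $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_c$, and the free generators $x_1,\dots,x_r$ form a basis of $\mathfrak g_1$. For $v\in\mathfrak g_1$, separate $Dv\in[v,\mathfrak g]$ into homogeneous components. This writes $D|_{\mathfrak g_1}$ as a sum of linear maps
$$\Delta:\mathfrak g_1\to\mathfrak g_{k+1},\qquad \Delta v\in[v,\mathfrak g_k]\ \text{ for all }v\in\mathfrak g_1, \tag{1}$$
one for each $k=1,\dots,c-1$. It suffices to show that each has the form $v\mapsto[v,b]$.

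For $k=1$ this is the argument of Section 2 for the complete graph. So let $k\ge2$. After subtracting a map $v\mapsto[v,b]$ with $b\in\mathfrak g_k$, we may assume that $\Delta x_1=0$. **We show that $\Delta=0$.**

In rank 1 there is nothing to prove. In rank 2, write $x=x_1$ and $y=x_2$. Then $|K|\ge k$ by hypothesis, and $\Delta y=\Delta(y+tx)$ gives
$$\Delta y\in W:=\bigcap_{t\in K}[\,y+tx,\ \mathfrak g_k\,]. \tag{2}$$
So in rank 2 it suffices to prove $W=0$.

### 3.1. The free metabelian algebra

Put $z=[x,y]$. The operators $X=\operatorname{ad}x$ and $Y=\operatorname{ad}y$ commute on $[\mathfrak g,\mathfrak g]$, which has the standard basis $X^iY^jz$ with $i+j\le c-2$ [1, §4.7].

An element of $W$ is therefore $f(X,Y)z$, where $f$ is a form of degree $k-1$ divisible by $Y+tX$ for every $t\in K$. These are at least $k$ pairwise non-proportional linear factors, so $f=0$. This proves (c). $\blacksquare$

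### 3.2. The free nilpotent algebra

The free Lie algebra is the Lie subalgebra generated by the letters in the free associative algebra $K\langle x_1,\dots,x_r\rangle$ [7, Ch. 0]. Since $k+1\le c$, we may compute the brackets in (1) and (2) there.

**Lemma 1.** *Let $S$ be a set of letters, and suppose that $\sum_{x\in S}[x,p_x]=0$ with $p_x\in K\langle x_1,\dots,x_r\rangle$. Then every $p_x$ lies in $K\langle S\rangle$.*

*Proof.* Suppose not. Among the words that occur in some $p_x$ and contain a letter outside $S$, choose one, $m$, whose first such letter is as far from the beginning as possible. Say $m$ occurs in $p_y$. Then $ym$ occurs in
$$\sum_{x\in S} xp_x=\sum_{x\in S} p_xx.$$
Hence $ym=m'z$, where $z\in S$ and $m'$ occurs in $p_z$. The word $m'$ contains a letter outside $S$, and its first such letter comes one place later than in $m$. This is a contradiction. $\square$

We record two facts about $\mathfrak g_k$ for $k\ge2$.

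1. No power of a single letter occurs in an element of $\mathfrak g_k$. Indeed, setting the other letters equal to zero kills every bracket.
2. For each letter $x$, the map $\operatorname{ad}x$ is injective on $\mathfrak g_k$. This follows from fact 1 and Lemma 1 with $S=\{x\}$.

**Rank at least 3.** Write $\Delta x_i=[x_i,a_i]$ with $a_i\in\mathfrak g_k$ and $a_1=0$. For $i\ne j$, write $\Delta(x_i+x_j)=[x_i+x_j,w]$. Then
$$[x_i,a_i-w]+[x_j,a_j-w]=0,$$
so $a_i-a_j\in K\langle x_i,x_j\rangle$ by Lemma 1. In particular $a_i\in K\langle x_1,x_i\rangle$.

Given $i\ne1$, choose $j\notin\{1,i\}$. We have
$$a_i=a_j+(a_i-a_j)\in K\langle x_1,x_j\rangle+K\langle x_i,x_j\rangle.$$
Setting $x_j=0$ does not change $a_i$, so $a_i\in K[x_1]+K[x_i]$. By fact 1, $a_i=0$. Hence $\Delta=0$.

**Rank 2.** Let $u\in W$. Since $u\in[y,\mathfrak g_k]$, fact 1 gives $u=u_1+\dots+u_{k-1}$, where $u_j$ is homogeneous of degree $j$ in $x$.

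For $s\in K^\times$, the automorphism $x\mapsto sx$, $y\mapsto y$ permutes the subspaces in (2). Thus $\sum_j s^ju_j\in W$. There are at least $k-1$ values of $s$, so Vandermonde's determinant shows that each $u_j$ lies in $W$. In particular,
$$u_j=[x+y,w]\qquad\text{for some }w\in\mathfrak g_k.$$

If $w\ne0$, let $w_-$ and $w_+$ be its nonzero components of lowest and highest degree in $x$. Then $[y,w_-]$ and $[x,w_+]$ are components of $u_j$ of different degrees in $x$, and both are nonzero by fact 2. This contradicts the homogeneity of $u_j$. Hence every $u_j$ is zero, and $W=0$. This proves (b). $\blacksquare$

## 4. Almost abelian algebras: proof of (d)

We use a familiar fact of linear algebra.

**Lemma 2.** *If $S,T:U\to V$ are linear and $Su\in K\cdot Tu$ for every $u\in U$, then $S=\lambda T$ for some $\lambda\in K$.*

*Proof.* Since $S$ kills $\ker T$, we have $S=RT$ for an endomorphism $R$ of $TU$ that preserves every line. For independent $v,w\in TU$, the equation $R(v+w)=Rv+Rw$ shows that $v$ and $w$ have the same eigenvalue. So $R$ is scalar. $\square$

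Write $\mathfrak g=A\oplus Kt$ with $A$ an abelian ideal, and assume $Dt=0$. For $a\in A$ we have $Da\in[a,\mathfrak g]=K[t,a]$. By Lemma 2, $D=\lambda\operatorname{ad}t$ on $A$. Both sides kill $t$, so $D=\lambda\operatorname{ad}t$. $\blacksquare$

## 5. Triangular matrices: proof of (e)

Let $E_{ij}$ be the matrix units, and put $e_i=E_{i,i+1}$ and $p_i=E_{ii}$. We make $D$ vanish on the generators one at a time. If $[u,v]=0$, $Du=0$ and $Dv=[a,v]$, then
$$[[u,a],v]=[u,Dv]=D[u,v]=0. \tag{3}$$

**The algebra $\mathfrak n_n$.** Suppose that $D$ kills $e_1,\dots,e_{k-1}$, and write $De_k=[a,e_k]$. This bracket depends only on column $k$ and row $k+1$ of $a$, so set the other entries of $a$ equal to zero. Then
$$[e_i,a]=a_{i+1,k}E_{ik}\qquad(i<k).$$
For $i=k-1$ this vanishes because $a_{kk}=0$. For $i<k-1$ it vanishes because (3), applied to $e_i$ and $e_k$, gives $a_{i+1,k}E_{i,k+1}=0$.

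Thus $D-\operatorname{ad}a$ kills $e_1,\dots,e_k$. After $n-1$ steps the derivation kills all the generators $e_i$, so it is zero.

**The algebra $\mathfrak t_n$.** Suppose that $D$ kills $p_1,\dots,p_{k-1}$. Write $Dp_k=[a,p_k]$ with $a$ supported in row $k$ and column $k$. For $i<k$, (3) gives
$$[p_i,a]=a_{ik}E_{ik}=[[p_i,a],p_k]=0.$$
Thus $D-\operatorname{ad}a$ kills $p_1,\dots,p_k$, and we may assume that $D$ kills every $p_i$.

Applying $D$ to $e_k=[[p_k,e_k],p_{k+1}]$ now gives
$$De_k=[[p_k,De_k],p_{k+1}]=\lambda_ke_k,$$
where $\lambda_k$ is the $(k,k+1)$ entry of $De_k$. Choose $h=\operatorname{diag}(h_1,\dots,h_n)$ with $h_k-h_{k+1}=\lambda_k$. Then $D=\operatorname{ad}h$ on all the generators $p_i$ and $e_k$. $\blacksquare$

This completes the proof of Theorem A.

## 6. Supplement: non-inner almost inner derivations

In this section we use the fact that a linear map which kills $[\mathfrak g,\mathfrak g]$ and takes central values is a derivation.

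**Proposition B.** *If $|K|=q\le c-2$, then $\operatorname{AID}(\mathfrak m_{2,c})\ne\operatorname{Inn}(\mathfrak m_{2,c})$.*

*Proof.* In the notation of §3.1, let $f=X^{c-2-q}\prod_{t\in K}(Y+tX)$. The element $fz$ is central, so
$$D(\alpha x+\beta y+m)=\beta fz\qquad(m\in[\mathfrak g,\mathfrak g])$$
defines a derivation. We can always write $\beta f=(\alpha X+\beta Y)h$ for a polynomial $h$, and then $\beta fz=[\alpha x+\beta y+m,\,hz]$. So $D$ is almost inner.

The centraliser of $x$ is $Kx+\mathfrak g_c$. Hence an inner derivation that kills $x$ sends $y$ into $Kz$, and $D$ is not inner. $\blacksquare$

Since $\mathfrak f_{2,4}=\mathfrak m_{2,4}$, taking $K=\mathbb F_2$ shows that some restriction on the field is also necessary in the rank 2 case of (b).

The next result is [3, Prop. 10.1]. Let $U$ and $Z$ be two copies of $K^n\oplus K^n$, and define $T_1,T_2:U\to Z$ by
$$T_1(a,b)=(a,b),\qquad T_2(a,b)=(b,0).$$
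Let $\mathfrak h_n=Kt_1\oplus Kt_2\oplus U\oplus Z$, where $[t_i,v]=T_iv$ for $v\in U$ and the other brackets between summands are zero.

**Proposition C.** *For every field $K$ and every $n\ge2$, $\dim\operatorname{AID}(\mathfrak h_n)/\operatorname{Inn}(\mathfrak h_n)=n$.*

*Proof.* An almost inner derivation $D$ kills $Z$, and $Dv\in KT_1v+KT_2v$ for $v\in U$. Apply Lemma 2 to the vectors $(a,0)$. After subtracting a multiple of $\operatorname{ad}t_1$, we have $D(a,0)=0$ for all $a$. Then
$$D(0,b)=D(a,b)\in K(a,b)+K(b,0)\qquad\text{for all }a,b.$$
Comparing $a=0$ with some $a\notin Kb$ gives $D(0,b)\in K(b,0)$. Hence $Dv\in KT_2v$ for all $v\in U$.

By Lemma 2, subtracting a multiple of $\operatorname{ad}t_2$ makes $DU=0$. Subtracting $\operatorname{ad}v$ for a suitable $v\in U$ also makes $Dt_1=0$. So $D=D_y$ for some $y\in T_2U$, where $D_y$ sends $t_2$ to $y$ and kills $t_1$, $U$ and $Z$.

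Conversely, each such $D_y$ is a derivation. It is almost inner because $(\alpha T_1+\beta T_2)U\supseteq T_2U$ whenever $(\alpha,\beta)\ne(0,0)$. It is inner only if $y=0$, because an element commuting with $U$ and $t_1$ lies in $Z$. The quotient is therefore isomorphic to $T_2U\cong K^n$. $\blacksquare$

The last result is [3, Prop. 7.4]. As in [3], we use Bratzlavsky's normal form [2]. A complex metabelian filiform algebra of dimension $n\ge5$, other than the standard graded one, has a basis $e_1,\dots,e_n$ with the following properties:

- $T=\operatorname{ad}e_1$ satisfies $Te_i=e_{i+1}$ for $2\le i<n$, and $Te_n=0$.
- The span $A$ of $e_3,\dots,e_n$ is abelian.
- $\operatorname{ad}e_2=p(T)$ on $A$, where the lowest nonzero term of the polynomial $p$ has degree $m$ with $2\le m\le n-3$.

Let $E$ send $e_2$ to $e_n$ and kill the other basis vectors.

**Proposition D.** *For these algebras, $\operatorname{AID}(\mathfrak g)=\operatorname{Inn}(\mathfrak g)\oplus\langle E\rangle$.*

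*Proof.* Assume $De_1=0$. Since $[e_3,\mathfrak g]=\langle Te_3,\,p(T)e_3\rangle$, subtracting a multiple of $T$ makes $De_3=\mu\,p(T)e_3$. From $De_3=TDe_2$ and $De_2\in A$ we get
$$De_2=\mu\,p(T)e_2+\lambda e_n.$$
But $De_2\in[e_2,\mathfrak g]=\langle e_3,e_{m+3},\dots,e_n\rangle$. The coefficient of $e_{m+2}$ gives $\mu=0$. Thus $D=\lambda E$ on the generators $e_1,e_2$, and hence everywhere.

To see that the derivation $E$ is almost inner, let $v=\sum\beta_ie_i$ with $\beta_2\ne0$. If $\beta_1\ne0$, then $[v,e_{n-1}]$ is a nonzero multiple of $e_n$. If $\beta_1=0$, the same is true of $[v,e_{n-m}]$.

Finally, the centraliser of $e_1$ is $\langle e_1,e_n\rangle$. So an inner derivation that kills $e_1$ sends $e_2$ into $\langle e_3\rangle$, and $E$ is not inner. $\blacksquare$
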